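\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\K{\mathbb K}
\def\CC{\mathbb C}
\def\gg{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Non-rational plane curves with more than four Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plane curves, Galois points, automorphism groups, plane cubics}
\subjclass[2020]{14H50, 14H37, 14H05}

\begin{abstract}
Let $\cC$ be an irreducible plane curve of degree at least $4$ and positive genus over an algebraically closed field of characteristic zero. A point of the plane is Galois for $\cC$ when projecting $\cC$ from it gives a Galois cover of the line. We prove that $\cC$ has at most five Galois points altogether, where points off $\cC$, simple points and singular points are all counted. Up to projective equivalence, exactly three curves have five: a non-singular quartic, a quartic with two nodes, and a sextic with five nodes. The proof uses torsion points on plane cubics.
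\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\cC$ is an irreducible curve of degree $d\ge4$ in $\PG(2,\K)$, where $\K$ is algebraically closed of characteristic zero. We write $\varphi:\cX\to\cC$ for the normalization and $\gg$ for the genus of $\cX$. If $\cC$ has multiplicity $m_P\ge0$ at a point $P$ of the plane, the projection from $P$ is a cover $\pi_P:\cX\to\PG(1,\K)$ of degree $n_P=d-m_P$. When this cover is Galois, $P$ is a \emph{Galois point}, and $G_P\le\aut(\cX)$ denotes its Galois group. We call a Galois point \emph{outer}, \emph{inner} or \emph{singular} for $m_P=0$, $m_P=1$ and $m_P\ge2$, respectively. The set of all Galois points is denoted by $\Delta$.

Galois points were introduced by Yoshihara. For non-singular curves their number was found by Miura and Yoshihara \cite{MY,Y}. The same question for singular curves is a basic problem of the subject; see the list \cite{YF}, where four inner and three outer points are conjectured to be the maxima. Bounds independent of $d$ have been obtained under arithmetic conditions on $d$. Duyaguit and Miura \cite{DM} proved that a non-rational curve of prime degree has at most three outer Galois points. For $\gg\ge1$, Fukasawa \cite{F} proved that there are at most five inner points when $d$ is even and at most five outer points when $d$ is odd, with three in place of five when $d-1$, respectively $d$, is prime to $6$. His method counts flexes, and it requires the Galois groups to have odd order. Singular Galois points have been investigated in low degree, see \cite{T}, but we know of no bound independent of $d$ for their number. In positive characteristic no such bound exists; see \cite{BF}.

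We determine the largest size of $\Delta$ for curves of positive genus, with no hypothesis on the degree, the singularities or the Galois groups, and we find all extremal curves.

\begin{theorem}\label{th1}
If $\gg\ge1$ then $|\Delta|\le5$. Equality holds if and only if $\cC$ is projectively equivalent to one of the following curves.
\begin{itemize}
\item[(i)] $X^4+Y^4+YZ^3=0$. Here $\gg=3$, and $\Delta$ consists of four inner points and one outer point.
\item[(ii)] $3(X^2+Y^2-Z^2)^2-4Y^2(Y^2-Z^2)=0$. Here $\gg=1$, and $\Delta$ consists of two nodes, two inner points and one outer point.
\item[(iii)] $X^5Z+Y^5Z-5X^3Y^3+5X^2Y^2Z^2-2Z^6=0$. Here $\gg=5$, and $\Delta$ consists of five nodes.
\end{itemize}
\end{theorem}

Curve (i) comes from \cite{MY}. Curve (iii) is a model of Wiman's curve of genus $5$ with $160$ automorphisms \cite{W}, and it belongs to the family of Humbert sextics \cite{E}. The three curves are examined in Section \ref{examples}. The next statement is immediate from Theorem \ref{th1}.

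\begin{theorem}\label{th2}
A non-rational curve $\cC$ has at most four singular Galois points unless it is the sextic {\rm(iii)}. If $d\notin\{4,6\}$ or $\gg\notin\{1,3,5\}$, it has at most four Galois points in all.
\end{theorem}

\begin{rem}\label{remrat}
Rational curves are not treated here, and the bound fails for them: Section \ref{examples} gives a rational quartic with six Galois points. For $\gg\ge1$, Theorem \ref{th1} gives at most four outer points, not the conjectured three.
\end{rem}

The proof starts from a singular point. Every other Galois point provides an automorphism carrying one branch at that point to another, and any two of these automorphisms differ by an element of a finite cyclic group. Three Galois points force the singular point to be a node. Five force the orbits of the cyclic group onto a moving plane cubic, on which the Galois points differ by torsion. A degenerate member of this family then shows that three Galois points are collinear, and this implies $d\le5$.

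Two earlier ideas are related to this. Dual $3$-nets realizing cyclic groups lie on cubics; see Yuzvinsky \cite{Yu} and Korchm\'aros, Nagy and Pace \cite{KNP}. In our configuration the third class has only five points, so we use a deformation argument instead of their theorems. Cross-ratios of roots of unity govern the analogous problem for parallel projections of polygons in the work of Gardner and Gritzmann \cite{GG}.

\section{Background on curves and some preliminary results}
From now on $\gg\ge1$, so that $n_P\ge2$ for every $P$. By the Lefschetz principle we may take $\K=\CC$. The group of $e$-th roots of unity is $\mu_e$. Our reference for curves is \cite{HKT}.

Points $x\in\cX$ are identified with branches of $\cC$. Let $j_1$ be the order of the branch $x$, and $j_2>j_1$ its intersection number with its tangent. For $P\ne\varphi(x)$, the ramification index $e_P(x)$ of $\pi_P$ at $x$ is $j_2$ if $P$ lies on the tangent, and $j_1$ otherwise. A branch centered at $P$ belongs to the fiber of $\pi_P$ over its tangent. For $P\in\Delta$ the fibers of $\pi_P$ are the $G_P$-orbits, and $e_P(x)=|(G_P)_x|$.

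\begin{result}[{see \cite[Chapter 11]{HKT}}]\label{stab}
The stabilizer $\aut(\cX)_x$ is finite and cyclic. There is a local parameter at $x$ on which it acts faithfully by multiplication by roots of unity.
\end{result}

\begin{result}[\cite{MY,Y}]\label{smooth}
A non-singular curve $\cC$ has $0$, $1$ or $4$ inner and $0$, $1$ or $3$ outer Galois points. Four inner points occur only for curve {\rm(i)} of Theorem \ref{th1}. They are collinear, and that curve has exactly one outer Galois point.
\end{result}

\begin{result}[Castelnuovo]\label{cast}
An irreducible non-planar curve of degree $D$ in $\PG(3,\CC)$ has genus at most $\frac14(D-2)^2$.
\end{result}

For inner and outer points, the next observation is essentially in \cite[Section 3]{F}.

\begin{lemma}\label{coprime}
For distinct $P,Q\in\Delta$ we have $G_P\cap G_Q=\{1\}$. Moreover, $e_P(x)$ and $e_Q(x)$ are coprime for every $x\in\cX$.
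\end{lemma}
\begin{proof}
The functions $\pi_P$ and $\pi_Q$ generate $\CC(\cX)$, whence the first claim. The second follows since $\aut(\cX)_x$ is cyclic.
\end{proof}

In particular, a simple point $B$ of $\cC$ is a ramification point of $\pi_P$ for at most one $P\in\Delta\setminus\{B\}$.

\begin{lemma}\label{hurwitz}
Let $\gg\ge2$, and let $\Omega$ be an orbit of $\aut(\cX)$ whose points have stabilizers of order $h\ge6$. Then one of the following holds.
\begin{itemize}
\item[(a)] $2\gg-2\ge\frac14(h-4)|\Omega|$.
\item[(b)] $2\gg-2=\frac16(h-6)|\Omega|$, $h\geq 7$, and the stabilizer of every point outside $\Omega$ has order at most $3$.
\end{itemize}
\end{lemma}
\begin{proof}
The Hurwitz formula reads $2\gg-2=h|\Omega|\kappa$, with $\kappa=2\bar\gg-2+\sum(1-1/h_i)>0$. Here $\bar\gg$ is the genus of $\cX/\aut(\cX)$, and the $h_i$ are the orders of the branch points. If $\bar\gg\ge1$, or if there are at least four branch points, then $\kappa\ge\frac12-\frac1h$. Otherwise $\kappa=1-\frac1{h_1}-\frac1{h_2}-\frac1h$. This is at least $\frac14-\frac1h$ unless $\{h_1,h_2\}=\{2,3\}$.
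\end{proof}

\section{Background on surfaces}
We need one fact on the plane, one on elliptic surfaces and one on del Pezzo surfaces.

\begin{result}[{\cite[Lemma 34]{BGI}}]\label{indep}
If a zero-dimensional subscheme of the plane, of length at most $2k+1$, fails to impose independent conditions on curves of degree $k\ge1$, then some line meets it in length at least $k+2$.
\end{result}

\begin{result}[see \cite{DR}]\label{cusp}
Let $\cE$ be an elliptic curve over $\CC(\cX)$ with non-constant $j$-invariant and with a rational point of order $e\ge5$. Then the minimal regular model of $\cE$ over $\cX$ has a fiber which is a cycle of rational curves, and the $e$ multiples of the point meet $e$ distinct components of this fiber.
\end{result}

Indeed, the classifying map $\cX\to X_1(e)$ is non-constant, hence surjective. It is enough to take a point over the cusp given by the Tate curve $\mathbb G_m/q^{e\mathbb Z}$ with its point $q$.

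\begin{result}[{see \cite[Section 8.6]{D}}]\label{dP}
Let $\cY$ be the blow-up of the plane at five points $P_0,\dots,P_4$, no three collinear. The cubics through these points embed $\cY$ in $\PG(4,\CC)$ as the base locus of a pencil of quadrics, which is diagonal in suitable coordinates $x_0,\dots,x_4$. The pencil has five singular members $Q_0,\dots,Q_4$. They have rank $4$, and their vertices are the coordinate points. The lines through $P_i$ are cut out by one of the two families of planes on $Q_i$. The surface $\cY$ has sixteen blow-downs to the plane, and the sign changes of the coordinates permute them transitively.
\end{result}

\section{Singular curves with at least four Galois points}
In this section $\cC$ is singular and $|\Delta|\ge4$. We use the inversive geometry of the complex projective line: two distinct points $\lambda,\lambda'$ are inverse with respect to each circle $|z-\lambda|=c|z-\lambda'|$, and three points determine a circle.

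\begin{lemma}\label{node}
Every singular point $A$ of $\cC$ is a node. The lines $AP$, with $P\in\Delta\setminus\{A\}$, are pairwise distinct, and none of them is a tangent at $A$. If $x,y$ are the branches at $A$, each such $G_P$ contains a unique element $\sigma_P$ taking $x$ to $y$. The differentials of the $\sigma_P$ at $x$ are pairwise distinct. In particular, $|\aut(\cX)_x|\ge|\Delta\setminus\{A\}|$.
\end{lemma}
\begin{proof}
Let $x$ be a branch at $A$. Among three Galois points other than $A$, two have the same value of $e_P(x)$. By Lemma \ref{coprime} this value is $1$. So every branch at $A$ is linear, and at most one Galois point other than $A$ lies on its tangent. As $A$ is singular, there is another branch $y$ at $A$, and $e_P(x)=e_P(y)$ for every $P\in\Delta\setminus\{A\}$.

Take $A$ as the origin. Let $\xi,\eta$ be the tangent vectors of the two branches with respect to some local parameters, and let $L_P$ be a linear form defining $AP$. If $e_P(x)=1$ then $\sigma_P$ exists and is unique. From $\pi_P\circ\sigma_P=\pi_P$, its differential at $x$ is $L_P(\xi)/L_P(\eta)$. For $P\ne Q$, the element $\sigma_Q^{-1}\sigma_P$ fixes $x$ and is non-trivial. By Result \ref{stab}, the numbers $L_P(\xi)/L_P(\eta)$ are therefore distinct and have the same absolute value.

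There are at least two such numbers, so $\xi$ and $\eta$ are independent. A point other than $A$ cannot lie on both tangents, whence $e_P(x)=1$ for all $P\in\Delta\setminus\{A\}$. Also, the lines $AP$ are distinct. In the pencil of lines through $A$ they lie on a circle with respect to which the tangents of $x$ and $y$ are inverse. This circle does not depend on $y$. So the tangent of $x$ determines that of $y$. Since distinct branches have distinct tangents, there is no third branch.
\end{proof}

Let $\delta$ be the number of nodes. Then
\begin{equation}\label{genus}
2\gg-2=d(d-3)-2\delta .
\end{equation}

\begin{lemma}\label{collinear}
If three Galois points are collinear then $d\le5$. If in addition $|\Delta|\ge5$, then $(d,\gg)\ne(5,3)$.
\end{lemma}
\begin{proof}
Let $P,Q,R\in\Delta$ lie on a line $\ell$. Every point of $\ell$ differs from two of them. By Lemmas \ref{node} and \ref{coprime}, $\ell$ meets $\cC$ transversally in $d$ simple points. Choose coordinates so that $\ell$ is $Z=0$ and all points concerned have the form $(\lambda:1:0)$. Let $p,q,r$ be the values of $\lambda$ at $P,Q,R$.

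Take two points $x,x'$ of $\cC\cap\ell$ other than $P,Q$, with values $\lambda,\lambda'$. Let $\sigma\in G_P$ and $\tau\in G_Q$ take $x$ to $x'$. The function $Z/Y$ is a local parameter at both points, and $\sigma$ fixes $Z/(X-pY)$. So $\sigma$ has differential $(\lambda'-p)/(\lambda-p)$, and the differential of $\tau^{-1}\sigma\in\aut(\cX)_x$ is the cross-ratio
\begin{equation}\label{cr}
\frac{(\lambda'-p)(\lambda-q)}{(\lambda-p)(\lambda'-q)} .
\end{equation}
This is a root of unity. Consequently, any two points of $\cC\cap\ell$ other than $P,Q,R$ are inverse with respect to the circle through $p,q,r$. There are at most two such points, whence $d\le5$.

Now let $d=5$. Then $P,Q,R\in\cC$. Move one of the other two points of $\cC\cap\ell$ to $\lambda'=\infty$. By \eqref{cr}, $|r-p|=|r-q|$, and similarly for the other orderings. So $p,q,r$ form an equilateral triangle, and $(r-q)/(r-p)$ has order $6$. The five points of $\cC\cap\ell$ lie in one orbit $\Omega$ of $\aut(\cX)$, and its stabilizers have order divisible by $6$. If $\gg=3$, Lemma \ref{hurwitz} gives $|\Omega|\le8$.

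A fourth Galois point on $\ell$ would give four mutually equidistant complex numbers, which is impossible. So if $|\Delta|\ge5$, two Galois points lie off $\ell$. For one of them, at least three points of $\cC\cap\ell$ are unramified. Their fibers are distinct, are contained in $\Omega$, and have at least three points each. Thus $|\Omega|\ge9$, and $\gg\ne3$.
\end{proof}

Let $H$ be the divisor cut out on $\cX$ by a line, and $N$ the sum of the $2\delta$ branches at the nodes. Then $(d-3)H-N$ is a canonical divisor. Let $E_P$ be the fixed divisor, of degree $m_P$, of the series cut out by the lines through $P$. An element of $G_P$ is \emph{linear} if it is induced by a projectivity preserving every line through $P$.

\begin{lemma}\label{nonlinear}
Let $P\in\Delta$ with $n_P\ge3$, and suppose that $\cC$ has a node $A\ne P$. Then the following hold.
\begin{itemize}
\item[(a)] $G_P$ contains a non-linear element, and $h^0(H+\sigma^*E_P)\ge4$ for every non-linear $\sigma\in G_P$.
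\item[(b)] $4\gg\le(d+m_P-2)^2$.
\item[(c)] If $d\ge5$ and $\delta+m_P\le2d-7$, some line contains at least $d-2-m_P$ nodes.
\end{itemize}
\end{lemma}
\begin{proof}
Put $P=(0:1:0)$, $u=X/Z$ and $v=Y/Z$, and let $H$ be cut out by $Z=0$. An element $\sigma\in G_P$ fixes $u$. It is linear if and only if $\sigma^*v\in\langle1,u,v\rangle$. Suppose that all elements are linear. By complete reducibility, $G_P$ consists of homologies with center $P$ and a common axis. The non-trivial element $\sigma_P$ fixes $A$, so $A$ is on the axis. Then $G_P$ preserves $\{x,y\}$. As $e_P(x)=1$, we get $n_P=2$, a contradiction.

For non-linear $\sigma$, the functions $1,u,v,\sigma^*v$ are independent. The pole divisor $H-E_P$ of $u$ is $\sigma$-invariant, so their poles are bounded by $H+\sigma^*E_P$. This proves (a), and (b) follows from Result \ref{cast}.

The sheaf $\varphi_*\mathcal O_\cX(-N-\sigma^*E_P)$ is contained in the conductor of $\cC$. It is therefore the ideal of a subscheme $\Gamma$ of $\cC$, of length $\delta+m_P$, which contains the nodes. The sections of $(d-4)H-N-\sigma^*E_P$ are the forms of degree $d-4$ vanishing on $\Gamma$. By the Riemann--Roch theorem,
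\[
h^0(H+\sigma^*E_P)=3+h^1\bigl(\PG(2,\CC),\mathcal I_\Gamma(d-4)\bigr).
\]
A line containing $\nu$ nodes meets $\Gamma$ in length at most $\nu+m_P$. Now (c) follows from (a) and Result \ref{indep}.
\end{proof}

\section{Five Galois points and a further singular point}
The aim of this section is the following result.

\begin{theorem}\label{five}
If $A$ is a singular point of $\cC$ and $|\Delta\setminus\{A\}|\ge5$, then three Galois points are collinear.
\end{theorem}

We assume, to the end of the section, that no three Galois points are collinear. Fix distinct points $P_1,\dots,P_5\in\Delta\setminus\{A\}$. Let $x,y$ be the branches at the node $A$, and put $\sigma_i=\sigma_{P_i}$.

\begin{lemma}\label{eleven}
$|\aut(\cX)_x|\le11$.
\end{lemma}
\begin{proof}
This is clear for $\gg=1$. Let $\gg\ge2$, and suppose that $|\aut(\cX)_x|\ge12$. Let $\Omega$ be the orbit of $x$, and put $\gamma=2\gg-2$ and $m=\min m_{P_i}$. If $m=2$ then $\delta\ge6$, whence $d\ge6$. So Lemma \ref{nonlinear}(b) applies in every case, and
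\begin{equation}\label{upper}
2\gamma\le(d+m-2)^2-4 .
\end{equation}

Choose $P$ among the $P_i$ with $m_P=m$. The fiber of $\pi_P$ through $x$ consists of $d-m$ branches centered on $AP$. The other four points $P_i$ are off this line. If a center is a node, it is unramified for all four of them. If it is simple, it is unramified for at least three. So there are at least $2(d-m)$ pairs consisting of a center and a point $Q$ among the four for which it is unramified. For some $Q$, then, $\Omega$ contains at least $\frac12(d-m)$ unramified fibers of $\pi_Q$, that is,
\begin{equation}\label{lower}
|\Omega|\ge\tfrac12(d-m)\,n_Q .
\end{equation}
By Lemma \ref{hurwitz}, $\gamma\ge|\Omega|$. If no $P_i$ were a node, \eqref{lower} would give $2\gamma\ge(d-1)^2$, against \eqref{upper}. So we may assume that $P_1$ is a node, and then $d\ge5$.

In case (a) of Lemma \ref{hurwitz}, $\gamma\ge2|\Omega|\ge(d-m)(d-2)$. For $m\le1$ this contradicts \eqref{genus}. For $m=2$, \eqref{upper} gives $d=6$. Then $\gamma\ge16$, whereas $\gamma\le6$ by \eqref{genus}.

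In case (b), $\Omega$ contains all branches at nodes, because their stabilizers have order at least $4$ by Lemma \ref{node}. Write $|\Omega|=2\delta+s$. From $\gamma\ge|\Omega|$ and \eqref{genus} we get $s\le2\gamma-d(d-3)$. By \eqref{upper},
\[
s\le d-3\ \text{ if } m\le1,\qquad s\le3d-4\ \text{ if } m=2 .
\]
Let $P_i$ be a node and $j\ne i$. The fiber of $\pi_{P_j}$ over the line $P_iP_j$ lies in $\Omega$. By Lemma \ref{node}, it consists of the two branches at $P_i$ and $d-2-m_{P_j}$ simple points.

If $m\le1$, the four lines $P_1P_j$ give $s\ge(d-3)+3(d-4)$, a contradiction. If $m=2$, we use all ten lines $P_iP_j$. Only fifteen pairs of them meet outside the $P_i$, so $s\ge10(d-4)-15$, and hence $d\le7$. But then the four lines $P_1P_j$ give
\[
|\Omega|\ge12+4(d-4)>d(d-3)-12\ge\gamma,
\]
again a contradiction.
\end{proof}

Choose a local parameter $t$ at $x$ as in Result \ref{stab}, and the local parameter $s$ at $y$ with $\sigma_1^*s=t$. Then $\sigma_i^*s=c_it$, where $c_1=1,c_2,\dots,c_5$ are distinct roots of unity. They generate a group $\mu_e$, and $5\le e\le11$ by Lemma \ref{eleven}.

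\begin{lemma}\label{roots}
Let $j\not\equiv-1,0,1,2\pmod e$. Let $L,L'$ be polynomials of degree at most $1$, not both zero, such that $L(c_i)=c_i^jL'(c_i)$ for $i=1,\dots,5$. Then $e\in\{8,10\}$, $j\equiv e/2$, and exactly four of the numbers $c_i^j$ are equal. The pair $(L,L')$ is unique up to a scalar.
\end{lemma}
\begin{proof}
No such relation holds at five distinct non-zero points when the exponent is $\pm2$ or $\pm3$, since it would give a non-zero polynomial of degree at most $4$ with five roots. So we may take $4\le j\le e-4$. Neither $L$ nor $L'$ is zero.

Suppose that $L=\lambda L'$. Then $c_i^j=\lambda$ whenever $L'(c_i)\ne0$, hence for at least four indices. It cannot hold for all five, as $c_1=1$ and the $c_i$ generate $\mu_e$. So $L'$ vanishes at the remaining $c_i$, and $\gcd(e,j)\ge4$. The claims follow.

Otherwise $M=L/L'$ is a M\"obius transformation with $M(c_i)=c_i^j$, and the $c_i^j$ are distinct. Then either $e\in\{9,11\}$, or $e=10$ and $j=5\pm1$. In the former case the inverse of $j$ modulo $e$ is $\pm2$ or $\pm3$, and our first remark applied to $M^{-1}$ gives a contradiction. In the latter case $M(c_i)=c_i^5c_i^{\pm1}$, and three of the signs $c_i^5$ agree. Three values determine $M$, so all five signs agree. This is impossible, as $c_1=1$ and the $c_i$ generate $\mu_{10}$.
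\end{proof}

We call the situation \emph{exceptional} when such a pair $(L,L')$ exists. In that case we put $f=e/2$, and we number the points $P_i$ from the outset so that $c_1,\dots,c_4\in\mu_f$ and $c_5^f=-1$. Then $L=L'=c-c_5$, up to a scalar.

Choose affine coordinates $X/Z,Y/Z$ with origin $A$ in which the two branches have parametrizations
\[
\mathbf x(t)=(t,0)+O(t^2),\qquad \mathbf y(s)=(0,s)+O(s^2).
\]
The points $\mathbf x(t)$, $\mathbf y(c_it)$ and $P_i$ are collinear. Therefore $P_i=(1:-c_i:z_i)$ for some $z_i\in\CC$.

\begin{proposition}\label{cubic}
For every small $t\ne0$, the points $\mathbf x(\zeta t)$ and $\mathbf y(\zeta t)$, with $\zeta\in\mu_e$, together with $P_1,\dots,P_5$, lie on a unique cubic $\cE_t$.
\end{proposition}
\begin{proof}
Consider configurations of points
\[
U_\zeta=(\zeta+a(\zeta):b(\zeta):1),\quad V_\zeta=(a'(\zeta):\zeta+b'(\zeta):1),\quad W_i=(1:-c_i-u_i:v_i),
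\]
with $\zeta\in\mu_e$ and $1\le i\le5$. They form a vector space with coordinates $a,b,a',b',u,v$. Let $\cM$ be the set of those in which $U_\zeta,V_{c_i\zeta},W_i$ are collinear for all $\zeta$ and $i$. It is the zero set of the map $\Phi$ whose components are the corresponding determinants. The component with index $(\zeta,i)$ has no constant term, and its linear and quadratic parts are
\begin{gather}
b(\zeta)+c_ia(\zeta)-b'(c_i\zeta)-c_ia'(c_i\zeta)+u_i\zeta+c_iv_i\zeta^2,\label{lin}\\
u_i\bigl(a(\zeta)-a'(c_i\zeta)\bigr)+v_i\zeta\bigl(c_ia(\zeta)+b'(c_i\zeta)\bigr).\label{quad}
\end{gather}
Apply the projectivity $(X:Y:Z)\mapsto(X:Y:tZ)$ to the points in the statement. We obtain a holomorphic arc $\mathbf m(t)$ in $\cM$ with $\mathbf m(0)=0$. The configuration $0$ lies on the triangle $XYZ=0$, with at least five points on each side. So the triangle is the only cubic through it, and at most one cubic passes through any nearby configuration. It remains to prove existence.

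\emph{The kernel of $d\Phi_0$.} Expand $a(\zeta)=\sum a_j\zeta^j$, with $j$ modulo $e$, and likewise $b,a',b'$. Then \eqref{lin} vanishes if and only if, for all $i$ and $j$,
\[
(b_j+c_ia_j)-c_i^j(b'_j+c_ia'_j)=
\begin{cases}-u_i& j=1,\\ -c_iv_i& j=2,\\ 0&\text{otherwise.}\end{cases}
\]
For $j=1$ and for $j=2$ the solutions form a space of dimension $4$. For $j=0$ the conditions are $a_0=a'_0$ and $b_0=b_0'$. For $j=-1$ they are $a_{-1}=b'_{-1}=0$ and $b_{-1}=a'_{-1}$. These four values of $j$ give a space $T$ of dimension $11$. By Lemma \ref{roots}, $\ker d\Phi_0=T$ in the non-exceptional case. In the exceptional case $\ker d\Phi_0=T\oplus\CC\mathbf w$, where $\mathbf w$ is given by
\[
a=a'=\zeta^f,\qquad b=b'=-c_5\zeta^f,\qquad u=v=0 .
\]

\emph{Configurations on cubics.} The sides $Y=0$, $X=0$, $Z=0$ have coordinates $w_1=X/Z$, $w_2=Y/Z$, $w_3=-Y/X$, in which collinearity reads $w_2=w_1w_3$. A cubic $F$ close to the triangle contains three annuli close to the circles $|w_k|=1$, and they consist of simple points of $F$. Let $\omega$ be the Poincar\'e residue form of $F$, normalized to have period $2\pi\sqrt{-1}$ on the first annulus. By Abel's theorem, the three pull-backs of $\omega$ to the space of collinear triples have sum zero. Integrating this relation around the annuli shows that the periods on the second and third are $-2\pi\sqrt{-1}$ and $2\pi\sqrt{-1}$. So the functions $\exp(\pm\int\omega)$ extend $w_1,w_2,w_3$ to coordinates on the three annuli of $F$. The constants of integration can be chosen holomorphically in $F$ so that collinearity still reads $w_2=w_1w_3$.

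For $\lambda,\nu$ close to $1$, define a configuration on $F$ by
\begin{equation}\label{model}
w_1(U_\zeta)=\lambda\zeta,\qquad w_2(V_\zeta)=\lambda\nu\zeta,\qquad w_3(W_i)=\nu c_i .
\end{equation}
It lies in $\cM$ and depends on the $9+2$ parameters $F,\lambda,\nu$. This parametrization is an immersion at $0$. Indeed, if the points do not move to first order, the variation of $F$ vanishes at all of them and is a multiple of $XYZ$; then $\lambda$ and $\nu$ do not vary either. We obtain a germ $\cN\subset\cM$ of a manifold of dimension $11$, and we must show that $\mathbf m(t)\in\cN$.

In the non-exceptional case, the implicit function theorem places $\cM$, near $0$, inside a manifold of dimension $11$. So $\cM=\cN$ near $0$, and we are done.

\emph{The exceptional case.} If $F_1$ is a first-order variation of the cubic $XYZ$, the corresponding tangent vector to $\cN$ satisfies $\zeta b(\zeta)+F_1(\zeta,0,1)=0$. Hence $b_f=0$, and the tangent space of $\cN$ is $T$. The vector $\mathbf m'(0)$ involves only $j=2$, and it has $u_i=0$ and $v_i=z_i$. So $\mathbf m'(0)\in T$, and
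\begin{equation}\label{pz}
c_iz_i=p(c_i)\quad(1\le i\le5)
\end{equation}
for a polynomial $p(c)=\beta c^3+\dots-\alpha$ of degree at most $3$.

Choose a linear complement $R$ of $T$ containing $\mathbf w$. Write $\mathbf m(t)=\mathbf n(t)+\mathbf r(t)$, with holomorphic arcs $\mathbf n(t)\in\cN$ and $\mathbf r(t)\in R$. Suppose that $\mathbf r(t)=t^k\mathbf r_0+t^{k+1}\mathbf r_1+\cdots$ with $\mathbf r_0\ne0$. As $\mathbf m'(0)\in T$, we have $k\ge2$. Since $\Phi$ vanishes on both $\mathbf m$ and $\mathbf n$,
\[
d\Phi_{\mathbf m(t)}(\mathbf r(t))=O(t^{2k})=O(t^{k+2}).
\]
The coefficient of $t^k$ shows that $\mathbf r_0$ is a multiple of $\mathbf w$. That of $t^{k+1}$ shows that $d^2\Phi_0(\mathbf m'(0),\mathbf w)$ lies in the image of $d\Phi_0$. By \eqref{quad}, for $i\le4$ the $(\zeta,i)$-component of this vector is $z_i(c_i-c_5)\zeta^{f+1}$. We compare with the coefficient of $\zeta^{f+1}$ in \eqref{lin}. As $c_i^{f+1}=c_i$, we get
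\[
z_i(c_i-c_5)=q(c_i)\quad(1\le i\le4)
\]
for a polynomial $q$ of degree at most $2$. Together with \eqref{pz}, this gives
\[
p(c)(c-c_5)-c\,q(c)=\beta(c-c_1)(c-c_2)(c-c_3)(c-c_4).
\]
In particular, $\alpha c_5=\beta c_1c_2c_3c_4$.

Two of $c_1,\dots,c_4$ have product $c_5^2$. For $e=8$, take $c_5\theta^{\pm1}$ with $\theta$ of order $8$. For $e=10$ and $\theta$ of order $5$, the pairs $-c_5\theta^{\pm1}$ and $-c_5\theta^{\pm2}$ are disjoint subsets of $\mu_5$, so one of them is available. If $c_k,c_l$ are the other two, then $\alpha=\beta c_kc_lc_5$. Hence $p(c)-\beta(c-c_k)(c-c_l)(c-c_5)$ is a combination of $c$ and $c^2$. By \eqref{pz}, the points $P_k,P_l,P_5$ are collinear, against our assumption. Thus $\mathbf r(t)=0$.
\end{proof}

Let $\rho$ range over the subgroup of order $e$ of $\aut(\cX)_x$. The points in Proposition \ref{cubic} are the $P_i$ and the values of the morphisms $\varphi\circ\rho$ and $\varphi\circ\sigma_1\circ\rho$. The conditions for a cubic to contain them are linear equations with coefficients in $\CC(\cX)$. So the $\cE_t$ are specializations of a single cubic $\cE$ defined over $\CC(\cX)$. Since $d\ge4$, no fixed curve of degree at most $3$ contains $\mathbf x(t)$ or $\mathbf y(t)$ for infinitely many $t$.

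\begin{lemma}\label{torsion}
The cubic $\cE$ is non-singular, and its $j$-invariant is not constant. The differences $P_i-P_1$ generate a cyclic group of order $e$ in its Jacobian.
\end{lemma}
\begin{proof}
We use the annuli and the coordinates \eqref{model} on $\cE_t$. Let $\Gamma$ be the irreducible conic through $P_1,\dots,P_5$. If $\cE_t$ is reducible, the component containing the third annulus contains the $P_i$, so it is $\Gamma$. A general line meets $\Gamma$ twice, so $\Gamma$ contains one more annulus. Then it contains $\mathbf x(t)$ or $\mathbf y(t)$, which is possible for finitely many $t$ only.

Suppose that $\cE_t$ is irreducible with a singular point $B$. As $\omega$ has a non-zero period, $B$ is a node. Then $w_3$ extends to a coordinate on the normalization, with values $0,\infty$ over $B$. So the pencil of lines through $B$ has a coordinate in which $BP_i$ is $c_i$ and the two tangents are $0,\infty$. By B\'ezout's theorem, $B$ lies neither on $\Gamma$ nor on a line $P_iP_j$. The conics through $B,P_1,P_2,P_3,P_4$ and through $B,P_1,P_2,P_3,P_5$ are thus irreducible and distinct. By Steiner's theorem, each is determined by its four points $P_i$ and the cross-ratio of the corresponding $c_i$. Hence $B$, their fourth common point, is independent of $t$, and so are the tangents at $B$. Two such cubics have intersection number at least $6+5$, so they coincide. This case, too, occurs for finitely many $t$ only.

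Therefore $\cE$ is non-singular. Up to projectivities, $\cE_t$ tends to a triangle as $t\to0$, so $j(\cE_t)$ tends to infinity. Integration of $\omega$ identifies $\cE_t$ with $\CC/\Lambda$. Here $2\pi\sqrt{-1}$ is a primitive element of $\Lambda$, because it is the period of a simple loop. By \eqref{model}, $P_i-P_1$ corresponds to $\log c_i$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By Lemma \ref{torsion} and Result \ref{cusp}, the minimal regular model of $\cE$ has a fiber which is a cycle of rational curves, and the sections $P_1,\dots,P_5$ meet five distinct components of it. The plane embedding of $\cE$ is a rational map from this surface to $\PG(2,\CC)$. After blowing up points it becomes a morphism $\psi$, which contracts the section $P_i$ to the point $P_i$.

Attach to each component of the cycle the exceptional curves lying over its points. Those over a point common to two components are all attached to one of the two. We obtain a cycle of connected curves, which we call pieces, and the five sections meet five distinct pieces.

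The fiber has degree $3$ with respect to $\psi$. So the number $r$ of pieces not contracted by $\psi$ is $1$, $2$ or $3$. The contracted pieces form $r$ chains between them, some possibly empty. A non-empty chain is mapped to a single point, so it meets at most one of the five sections. Hence $2r\ge5$, that is, $r=3$. Each of the three non-contracted pieces then has degree $1$ and is mapped onto a line.

Of the three pieces and the three chains, five carry a section. So one of the three pieces carries a section, and both chains adjacent to it do as well. The image of this piece is a line containing three of the points $P_i$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th1}}
Assume that $|\Delta|\ge5$. If $\cC$ is non-singular, it is curve (i) by Result \ref{smooth}. So let $\cC$ be singular, and hence nodal by Lemma \ref{node}. Theorem \ref{five} has the following consequence.
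\begin{equation}\label{star}
\begin{gathered}
\text{If no three Galois points are collinear,}\\
\text{then $|\Delta|=5$ and every node belongs to $\Delta$.}
\end{gathered}
\end{equation}
We show that $|\Delta|=5$, and that there is at most one quartic, at most one sextic and no other possibility for $\cC$. Section \ref{examples} shows that (ii) and (iii) are singular, have positive genus and have five Galois points. They are therefore these two curves.

\subsection{$d\le5$ and $\gg=1$}
Write $\cX=\CC/\Lambda$, so that automorphisms have the form $z\mapsto\alpha z+\beta$. At a node $A$, the elements $\sigma_P$ of Lemma \ref{node} have distinct linear parts $\alpha$. Since $n_P\le5$, these lie in $\{\pm1,\pm\sqrt{-1}\}$ or in $\{\pm1,\epsilon,\epsilon^2\}$, where $\epsilon$ has order $3$. Hence $|\Delta|=5$, every node is in $\Delta$, and all four values occur at every node. If $d=5$, then $\Delta$ consists of the five nodes. All groups $G_P$ have order $3$, and $-1$ does not occur. So $d=4$, and there are two nodes $A,B$.

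The groups $G_A$ and $G_B$ have order $2$, with linear part $-1$. Two further groups are generated by elements whose linear parts have order $3$ or $4$. Only the fifth group can contain a non-trivial translation. It has order $4$, and it contains just one, the translation by a point $\tau$ of order $2$. So the branches at $A$ and $B$ are $\{a,a+\tau\}$ and $\{b,b+\tau\}$. The groups $G_B$ and $G_A$ are generated by $z\mapsto2a+\tau-z$ and $z\mapsto2b+\tau-z$. They are distinct, so $2(b-a)\ne0$.

Take $P$ such that $\sigma_P$ has linear part $\alpha\in\{\sqrt{-1},\epsilon\}$ at $A$, and place the origin at a fixed point of $\sigma_P$. Then $\alpha a=a+\tau$. At $B$ the corresponding element of $G_P$ is $\alpha^{\pm1}$. After interchanging the branches at $B$ if necessary, $\alpha b=b+\tau$. Thus $(\alpha-1)(b-a)=0$. Since $\sqrt{-1}-1$ divides $2$, we must have $\alpha=\epsilon$.

So $\cX=\CC/\mathbb Z[\epsilon]$, and $b-a$ is one of the two non-zero fixed points of $\epsilon$. The group $\mu_6$ is transitive on the six possible pairs $(\tau,b-a)$. Hence the branches at $A$ and $B$ form a pair of divisors which is unique up to $\aut(\cX)$. These divisors determine $\cC$. Indeed, for $A=(1:0:0)$ and $B=(0:1:0)$, their Riemann--Roch spaces are $\langle1,X/Z\rangle$ and $\langle1,Y/Z\rangle$.

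\subsection{$d\le5$ and $\gg=2$}
Let $\iota$ be the hyperelliptic involution. The group $\bar G=\aut(\cX)/\langle\iota\rangle$ is a finite subgroup of $\PGL(2,\CC)$ preserving a set of six points. If $5$ divides $|\bar G|$ then $|\bar G|=5$, and $\aut(\cX)$ is cyclic of order $10$. This is excluded by Lemma \ref{coprime}. So every $n_P$ is $2$, $3$ or $4$.

If $n_P$ is even then $\iota\in G_P$. This is clear for $n_P=2$. If $n_P=4$ and $\iota\notin G_P$, then $G_P\times\langle\iota\rangle$ is either $C_2^3$ or $C_4\times C_2$. The former has no faithful representation on the two-dimensional space of regular differentials. The latter would fix a Weierstrass point, against Result \ref{stab}. So at most one $n_P$ is even.

Consequently, for a node $A$ there are three Galois points $P\ne A$ with $n_P=3$. Their groups have distinct images in $\bar G$. The orbits of $\mathbf A_5$ on the line have at least twelve points, so $\bar G$ is $\mathbf A_4$ or $\mathbf S_4$. The images of the three elements $\sigma_P$ have order $3$, and they lie in one coset of a point stabilizer of $\mathbf A_4$. That stabilizer must have order $3$. But each of its cosets contains an element of the normal four-group, a contradiction.

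\subsection{$d=5$ and $\gg\ge3$}
Let $\gg=3$. By Lemma \ref{collinear} and \eqref{star}, the three nodes are Galois points. The conics through them cut out the canonical series. So the quadratic transformation based at the nodes maps $\cC$ to a non-singular quartic. The projections from the nodes become projections of degree $3$ from three non-collinear points. This contradicts Result \ref{smooth}.

Let $\gg\ge4$, so that $\delta\le2$. At least three Galois points are not nodes. For each of them, Lemma \ref{nonlinear}(c) gives $\delta+m_P\ge3$. Hence $\gg=4$, and these points are inner. Now $H-N$ is equivalent to a single point $w$, the residual intersection of $\cC$ with the line joining the two nodes. By the Riemann--Roch theorem, $h^0(H+z)\ge4$ for a point $z$ only if $z=w$.

Let $P$ be an inner Galois point, viewed as a point of $\cX$. The linear elements of $G_P$ fix $P$. By Lemma \ref{nonlinear}(a), non-linear elements exist, and each takes $w$ to $P$. So the $G_P$-orbit of $w$ has at most two points, and $e_P(w)$ is even. As this holds for three points $P$, it contradicts Lemma \ref{coprime}.

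\subsection{$d\ge6$}
By Lemma \ref{collinear} and \eqref{star}, $|\Delta|=5$, all nodes belong to $\Delta$, and no line contains three nodes. If $d\ge7$, then $\delta+m_P\le7\le2d-7$ and $d-2-m_P\ge3$, against Lemma \ref{nonlinear}(c). If $d=6$ and $\delta\le4$, we get the same contradiction by choosing $P$ with $m_P\le1$.

So $\cC$ is a sextic of genus $5$, and $\Delta$ consists of its five nodes $P_0,\dots,P_4$. With the notation of Result \ref{dP}, $\cX$ is canonically embedded in $\PG(4,\CC)$ as the intersection of $\cY$ with a third quadric. It is enough to show that the pair $(\cX,\cY)$ is unique.

Put $G_i=G_{P_i}$, a group of order $4$. Regard $\pi_{P_i}$ as a function $u$ with pole divisor $D$. The regular differentials vanishing on $D$ have a basis $\omega_1,\omega_2$ of eigenvectors of $G_i$, with characters $\chi_1,\chi_2$. The differentials $\omega_1,u\omega_1,\omega_2,u\omega_2$ span $\langle x_j:j\ne i\rangle$, and
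\[
Q_i=\omega_1\cdot(u\omega_2)-\omega_2\cdot(u\omega_1).
\]
We have $\chi_1\ne\chi_2$. Otherwise the general $G_i$-orbit would consist of four collinear points, whereas $\cX$ is an intersection of quadrics.

By the Hurwitz formula, the three non-trivial elements of $G_i$ have $16$ fixed points in total. So some involution $\iota_i\in G_i$ has at least six, and $\cX/\langle\iota_i\rangle$ has genus at most $1$. Therefore $\chi_1(\iota_i)=\chi_2(\iota_i)=-1$, and $\iota_i$ is a homology whose center is the vertex of $Q_i$. A quadratic form anti-invariant under such a homology is reducible, so all quadratic forms vanishing on $\cX$ are invariant. The axis of $\iota_i$ is then the polar of its center with respect to a non-singular quadric containing $\cY$. Thus $\iota_i$ is the sign change of $x_i$.

It follows that all quadrics containing $\cX$ are diagonal. The coordinate points are the only points having the same polar with respect to all non-singular ones. Hence $\aut(\cX)$ consists of monomial maps. Furthermore, $(x_0^2:\dots:x_4^2)$ maps $\cX$ onto a line $\ell$. The five points $t_j\in\ell$ given by $x_j=0$ are distinct, by Result \ref{stab}.

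Take $\tau_i\in G_i\setminus\langle\iota_i\rangle$, and put $\lambda=\chi_1(\tau_i)=-\chi_2(\tau_i)$. Then $\tau_i$ multiplies $Q_i$ by $-\lambda^2$. If some $x_j$ with $j\ne i$ were an eigenvector, $\tau_i$ would multiply the term $x_j^2$ of $Q_i$ by $\lambda^2$. So $\tau_i$ induces an involution of $\ell$ which fixes $t_i$ and no other $t_j$. A finite subgroup of $\PGL(2,\CC)$ which preserves a set of five points and has five involutions is dihedral of order $10$. So the $t_j$ form a regular pentagon.

Let $\theta$ have order $5$. After renumbering and scaling the coordinates, $\ell$ is parametrized by $x_j^2=\theta^{2j}t-\theta^{3j}$. The quadrics containing $\cX$ are then
\[
\sum_j(a+b\theta^j+c\theta^{-j})\,x_j^2=0,\qquad(a:b:c)\in\PG(2,\CC).
\]
The map $\tau_0$ induces $t\mapsto1/t$, so it takes $x_j^2$ to $x_{-j}^2$ up to a common factor. It preserves the cone $Q_0$, which has no term in $x_0^2$. Hence $Q_0$ corresponds to $(0:1:-1)$ or to $(-2:1:1)$. By cyclic symmetry, every $Q_i$ lies either on the line $a=0$ or on the conic $a^2=4bc$. The five $Q_i$ are distinct members of a pencil, so at most two are on the conic. The pencil is therefore the line $a=0$. This determines $\cY$, and by Result \ref{dP} it determines $\cC$. \qed

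\section{Examples for Theorem \ref{th1}}\label{examples}
Here $x=X/Z$ and $y=Y/Z$ are affine coordinates.

\subsection{Case (i)}
The four points of $\cC$ on $X=0$ are inner Galois points, and $(1:0:0)$ is an outer one; see \cite{MY}.

\subsection{Case (ii)}
The affine equation can be written as
\[
y^4-2(3x^2-1)y^2-3(x^2-1)^2=0,\quad\text{or}\quad (y^2-3x^2+1)^2=4(3x^4-3x^2+1).
\]
By the second form, every component dominates a curve of genus $1$, and so has degree at least $3$. Hence $\cC$ is irreducible of positive genus. The points $(\pm1,0)$ are double, so $\gg=1$, and they are Galois points with groups of order $2$.

The first form is biquadratic in $y$, and its constant term is a square in $\CC(x)$. So $(0:1:0)$ is an outer Galois point with group $C_2\times C_2$.

Finally, substitute $y=1+tx$ in equation (ii) and divide by $x$. The result is
\[
(3+6t^2-t^4)x^3+(12t-4t^3)x^2-8t^2x-8t .
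\]
Its discriminant is $-192\,t^2(t^2-1)^2(t^2-9)^2$, a square in $\CC(t)$. So $(0,1)$ is an inner Galois point, and by symmetry so is $(0,-1)$.

\subsection{Case (iii)}
The curve is invariant under $\rho:(x,y)\mapsto(\theta x,\theta^{-1}y)$, with $\theta$ of order $5$, and under the interchange of $x$ and $y$. Its only points on $Z=0$ are $(1:0:0)$ and $(0:1:0)$, and both are simple. If the curve were reducible, it would have exactly two components, one through each of these points, both invariant under $\rho$. The one missing $(1:0:0)$ would contain the $\rho$-orbit $y=0$, $x^5=2$, and so have degree at least $5$. The same would hold for the other. Thus $\cC$ is irreducible.

On the line $x=y$ the equation becomes $(x-1)^2(5x^4+8x^3+6x^2+4x+2)=0$, which has four simple roots. So $\cX$ has an involution with at least four fixed points, and $\gg\ge1$.

Put $x=1+\xi$ and $y=1+\eta$. The projection from $(1,1)$ is $t=\eta/\xi$. Let $s=\xi+\eta$ and $k=t/(1+t)^2$, so that $\xi\eta=ks^2$. After division by $s^2$, the equation becomes
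\[
-5k^3s^4+(1-5k-10k^2)s^3+(5-35k)s^2+(5-50k)s-25k=0 .
\]
In particular, $(1,1)$ is a node. For a quartic $\sum a_is^i$, the resolvent cubic is
\[
T^3-a_2T^2+(a_1a_3-4a_0a_4)T-(a_1^2a_4+a_0a_3^2-4a_0a_2a_4).
\]
Here it equals
\[
(T+5k)\bigl(T^2-(5-30k)T+5-50k+50k^2+500k^3-500k^4\bigr).
\]
The quadratic factor has discriminant $5(1-10k+20k^2)^2$, so the resolvent splits over $\CC(t)$. Hence $(1,1)$ is a Galois point with group $C_2\times C_2$, and so are its four other images under $\langle\rho\rangle$.

\subsection{The rational quartic of Remark \ref{remrat}}
Let $\cC$ be the image of the line $a+b+c=0$ under the map $(a^4:b^4:c^4)$, which is birational onto $\cC$. The three coordinate points are outer Galois points with cyclic groups of order $4$. The two points $(1\pm\sqrt{-1}:1\mp\sqrt{-1}:-2)$ both map to $(1:1:-4)$. By symmetry, $\cC$ has three double points, and these are Galois points as well.

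\end{document}
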